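# Predictability does not bound the number of voters

Claude

*Autonomous unpublished manuscript*

## Abstract

The predictability of a tournament is the largest fraction of an electorate that can back all of its arcs. Its McGarvey number is the size of the smallest electorate that produces it by majority. Shepardson and Tovey asked whether predictability \((m+1)/(2m)\) guarantees that \(m\) voters suffice, and Chindelevitch and Harutyunyan found computer-assisted counterexamples for three and five voters. We show that no function of the predictability bounds the McGarvey number. There are tournaments of predictability above \(0.612\) that need arbitrarily many voters, so the answer to the question is negative for every odd \(m\ge5\). At predictability \(0.602\), a tournament on \(n\) alternatives can need \((\log n)^{\Omega(1)}\) voters. For every fixed predictability sufficiently close to \(1/2\), the worst case is \(\Theta(\log n)\), so sampling voters at random is optimal up to a constant factor. We also prove the conjecture of Chindelevitch and Harutyunyan that the margin hierarchy is strict for every odd number of voters. None of the proofs uses a computer.

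**Keywords:** majority tournament; McGarvey number; predictability; inducibility; integrality gap

## 1. Introduction

When an odd number of voters rank a set of alternatives, their pairwise majorities form a tournament. Every tournament arises in this way (McGarvey 1953), and on \(n\) alternatives the hardest ones take \(\Theta(n/\log n)\) voters (Stearns 1959; Erdős and Moser 1964). The typical hard tournament is also one on which society is barely decided: in any electorate that produces it, some majority is close to a tie.

It is natural to hope that near-ties are the only reason for needing many voters. Suppose that a large electorate settles every pair by at least sixty per cent to forty. Can a committee of bounded size reach the same verdict on every pair, however long the agenda? A random sample of \(O(\log n)\) voters does so. The question is whether the dependence on \(n\) can be removed by choosing the committee's rankings freely.

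Shepardson and Tovey (2009) asked for the strongest form of this: do \(m\) voters suffice whenever the electorate's majorities are as large as those that \(m\) voters would necessarily have? Chindelevitch and Harutyunyan (2026a) showed that they do not for \(m=3\) and \(m=5\), and left the question open for \(m\ge7\). Their three-voter counterexamples can all be produced by five voters, and they asked whether five always suffice at the three-voter threshold. Their examples are thus consistent with the committee size being bounded in terms of the size of the majorities. We prove that there is no such bound at sixty per cent, and we determine the order of growth for smaller supermajorities.

**Definitions.** A **voter** is a linear order on a finite set of vertices, and \(u\prec v\) means that \(u\) is ranked before \(v\). A **profile** is a list of voters. It **induces** a tournament \(T\) if, for every arc \(u\to v\), more than half of its voters have \(u\prec v\). For odd \(m\), the tournament is **\(m\)-inducible** if some profile of \(m\) voters induces it. The least such \(m\) is the **McGarvey number** \(\mathrm{McG}(T)\).

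The **margin** of an arc is the number of voters who agree with it minus the number who do not. The class \(\mathcal I_{m,t}\) consists of the tournaments induced by some \(m\) voters with all margins at most \(t\).

The **predictability** of \(T\) is
\[
\alpha^*(T)=\max_{\sigma}\ \min_{u\to v}\ \Pr[u\prec_\sigma v],
\]
where \(\sigma\) ranges over random linear orders. This is the value of a linear program, so the maximum is attained by a finite electorate.

**Notation.** We write \([N]=\{1,\dots,N\}\). For \(1/2<\alpha\le1\), let
\[
M_\alpha(n)=\max\{\mathrm{McG}(T): T\text{ has }n\text{ vertices and }\alpha^*(T)\ge\alpha\}.
\]
The **threshold conjecture** A(\(m\)) states that every tournament with \(\alpha^*(T)\ge(m+1)/(2m)\) is \(m\)-inducible.

**Basic facts.**

- **(P1)** An \(m\)-inducible tournament has \(\alpha^*\ge(m+1)/(2m)\), as one sees by picking a voter at random. A tournament with a cyclic triangle has \(\alpha^*\le2/3\), since no order agrees with all three of its arcs.
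- **(P2)** \(M_\alpha(n)\) is nondecreasing in \(n\). Adding a vertex that loses to all others changes neither the predictability nor the McGarvey number.
- **(P3) (sampling.)** \(M_{1/2+\varepsilon}(n)\le\varepsilon^{-2}\ln n+2\). Draw \(m\ge\varepsilon^{-2}\ln n\) independent copies of an optimal \(\sigma\), with \(m\) odd. By Hoeffding's inequality, each of the fewer than \(n^2\) arcs loses its majority with probability at most \(e^{-2\varepsilon^2m}\le n^{-2}\).

### 1.1 Contributions

**1. Unbounded McGarvey number above the five-voter threshold (Section 3).** If \(\alpha\le128/209\approx0.6124\), then \(M_\alpha(n)\to\infty\) (Theorem 3.1). Since \(128/209>3/5\), one family of tournaments refutes A(\(m\)), strictly above the threshold, for every odd \(m\ge5\). The proof needs only Ramsey's theorem.

**2. Polylogarithmic growth above the five-voter threshold (Section 4).** There is a constant \(c>0\) such that \(M_{0.602}(n)\ge(\log n)^c\) for all large \(n\) (Theorem 4.1). With (P3), this gives \(M_\alpha(n)=(\log n)^{\Theta(1)}\) whenever \(1/2<\alpha\le0.602\).

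**3. Sampling is optimal (Section 5).** For every fixed \(\alpha\) with \(1/2<\alpha\le100/199\),
\[
M_\alpha(n)=\Theta(\log n)
\]
(Theorem 5.1). This determines, in that range, the gap between inducibility and its linear relaxation.

**4. The margin hierarchy is strict (Section 6).** For all odd \(m\) and all odd \(t\le m-2\), we have \(\mathcal I_{m,t}\subsetneq\mathcal I_{m,t+2}\) (Theorem 6.1). This is Conjecture 8.1 of Chindelevitch and Harutyunyan (2026a).

### 1.2 Related work

Eggermont et al. (2013) repeated the question of Shepardson and Tovey, and Bachmeier et al. (2019) studied the McGarvey number under the name majority dimension. Alon (2002) proved that every tournament on \(n\) vertices has predictability \(1/2+\Omega(n^{-1/2})\). Together with Stearns' bound, this already refutes A(\(m\)) for all sufficiently large \(m\). However, the predictability it guarantees tends to \(1/2\), so it says nothing about \(M_\alpha\) for fixed \(\alpha\).

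The margin hierarchy was known to be strict at \((m,t)=(3,1)\) and \((5,1)\), by computation (Chindelevitch and Harutyunyan 2026a, 2026b). Brandt and Frank (2026) proved that recognizing \(m\)-inducible tournaments is NP-complete for odd \(m\ge3\). They use separator vertices and Ramsey's theorem to constrain the voters, and Section 6 uses devices of the same kind.

The closest precedents for our lower bounds are in communication complexity. Hambardzumyan et al. (2023) and Harms et al. (2022) showed that adjacency in the hypercube has a constant-cost randomized protocol but cannot be decided with boundedly many equality queries. Goh and Hatami (2026) obtained the optimal such separation from point–line incidences over number fields. The graph in Section 5 is a function-field version of theirs. A constant-cost protocol gives some fixed advantage over \(1/2\), whereas passing \(3/5\) requires the more efficient random orders of Sections 3 and 4.

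Those orders combine hashing with random lexicographic comparison. The latter is familiar from the fractional dimension of posets, introduced by Brightwell and Scheinerman (1992). The graph in Section 4 is a variant over \(\mathbb F_p\) of the Reed–Muller coset graph underlying the short code of Barak et al. (2015); see also Gopalan et al. (2014). Lemma 2.2 uses the divide-and-conquer method of Bentley (1980), in the way that Basit et al. (2021) bound the density of semilinear graphs.

Section 2 sets up the construction shared by Sections 3 to 5. Section 6 treats margins and can be read independently. Section 7 lists what remains open.

## 2. Tournaments from bipartite graphs

In this section we attach a tournament to each bipartite graph and give one lemma for each of its two parameters.

Let \(G\) be a bipartite graph with sides \(A\) and \(B\). Fix a linear order \(\lambda\) that ranks all of \(B\) before all of \(A\). The tournament \(T(G)\) follows \(\lambda\), except that every edge \(ab\) of \(G\), with \(a\in A\) and \(b\in B\), is oriented \(a\to b\). Call an ordered pair \((u,v)\) of distinct vertices **ordinary** if either \(u\) and \(v\) lie on the same side, or \(u\in A\), \(v\in B\) and \(uv\) is not an edge.

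**Lemma 2.1 (mixing).** *Let \(\theta\ge\eta\ge1/2\). Suppose that a random order \(\sigma\) satisfies \(\Pr[a\prec_\sigma b]\ge\theta\) for every edge \(ab\), and \(\Pr[u\prec_\sigma v]\le\eta\) for every ordinary pair \((u,v)\). Then \(\alpha^*(T(G))\ge\theta/(\theta+\eta)\).*

*Proof.* Use \(\sigma\) with probability \(1/(\theta+\eta)\), and \(\lambda\) otherwise. An arc coming from an edge is respected with probability at least \(\theta/(\theta+\eta)\). Every other arc \(v\to u\) agrees with \(\lambda\), and the pair \((u,v)\) is ordinary. Such an arc is violated with probability at most \(\eta/(\theta+\eta)\). \(\blacksquare\)

**Lemma 2.2 (few voters force small degree).** *Let \(G\) be \(\Delta\)-regular, with no 4-cycle and with at most \(2^h\) vertices, where \(h\) is an integer. If \(T(G)\) is \(m\)-inducible, then*
\[
\Delta\le2\binom{h+m}{m}.
\]

*Proof.* Given \(m\) voters, call a rectangle \(A'\times B'\subseteq A\times B\) *uniform* if each voter ranks \(A'\) entirely before or entirely after \(B'\). Its *weight* is \(|A'|+|B'|\).

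We claim that if \(S\subseteq A\cup B\) and \(|S|\le2^h\), then \((A\cap S)\times(B\cap S)\) has a partition into uniform rectangles of total weight at most \(|S|\binom{h+m}{m}\). We use induction on \(h+m\). If \(h=0\) there are no pairs, and if \(m=0\) one rectangle suffices.

Otherwise, let the last voter split \(S\) into an initial part \(S_1\) and a final part \(S_2\), each of size at most \(2^{h-1}\). Apply the claim with parameters \((h-1,m)\) to \(S_1\) and to \(S_2\). The remaining pairs are those of the two disjoint sets
\[
(A\cap S_1)\cup(B\cap S_2)\quad\text{and}\quad(A\cap S_2)\cup(B\cap S_1).
\]
In each of these sets the last voter ranks one side entirely before the other, so we may apply the claim with parameters \((h,m-1)\). The total weight is at most
\[
|S|\binom{h-1+m}{m}+|S|\binom{h+m-1}{m-1}=|S|\binom{h+m}{m}.
\]

Now take \(S=A\cup B\) and voters inducing \(T(G)\). A uniform rectangle consists entirely of edges or entirely of non-edges. A nonempty rectangle of edges has a side of size one, because \(G\) has no 4-cycle, so its number of edges is at most its weight. Hence \(\Delta|S|/2\le|S|\binom{h+m}{m}\). \(\blacksquare\)

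We therefore look for graphs whose edges a random order can detect but a few fixed orders cannot. The simplest example is set inclusion.

## 3. The threshold conjecture fails for every odd \(m\ge5\)

In this section \(G(N,r)\) is the graph in which \(A\) consists of the \(r\)-subsets of \([N]\), \(B\) consists of the \((r+1)\)-subsets, and \(ab\) is an edge when \(a\subset b\).

**Theorem 3.1.** *Every tournament \(T(G(N,r))\) has predictability at least \(128/209\). If \(r=2^m\) and \(N\) is large enough in terms of \(m\), its McGarvey number exceeds \(m\).*

### 3.1 The random order

Mark each element of \([N]\) independently with probability \(1/5\). The *key* of a vertex is its set of marked elements. Give each possible key an independent uniform label in \([0,1]\).

The *height* of a vertex is the label of its key, with one exception: if a vertex of \(B\) has label above \(8/9\), its height is its label minus \(1\). Rank the vertices by increasing height. To break ties, choose an independent uniform permutation of \([N]\), and put \(u\prec v\) when the first element of \(u\triangle v\) in this permutation belongs to \(v\).

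If \(u\) and \(v\) lie on the same side, a permutation of \([N]\) exchanges them and preserves the distribution of the order. Thus \(\Pr[u\prec v]=1/2\).

Now let \(a\in A\) and \(b\in B\), with \(|a\setminus b|=j\) and hence \(|b\setminus a|=j+1\). Their keys agree with probability \((4/5)^{2j+1}\).

- If the keys agree, then \(a\prec b\) with probability \(\frac89\cdot\frac{j+1}{2j+1}\).
- If they differ, then \(a\prec b\) exactly when the label of \(a\) is below that of \(b\) and the latter is at most \(8/9\). This has probability \(32/81\).

Therefore
\[
\Pr[a\prec b]=\frac{32}{81}+\Bigl(\frac45\Bigr)^{2j+1}\Bigl(\frac89\cdot\frac{j+1}{2j+1}-\frac{32}{81}\Bigr).
\]
The last factor is positive and decreasing in \(j\), so the whole expression decreases. It equals \(64/81\) at \(j=0\), which is the case of an edge. It equals \(5024/10125<1/2\) at \(j=1\). Lemma 2.1, with \(\theta=64/81\) and \(\eta=1/2\), gives \(\alpha^*\ge128/209\).

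### 3.2 The lower bound

Let \(r=2^m\), and suppose that at most \(m\) voters induce \(T(G(N,r))\).

List the elements of each \(r\)-set in increasing order. For \(0\le i<j\le r\), call \((u,v)\in A\times A\) an *\((i,j)\)-pair* if \(u\) and \(v\) agree outside positions \(i+1,\dots,j\) and
\[
u_{i+1}<v_{i+1}<u_{i+2}<v_{i+2}<\dots<u_j<v_j.
\]
Every subset of \([N]\) of size \(r+j-i\) is the union of exactly one \((i,j)\)-pair \((u,v)\). Colour it by the set of voters who have \(u\prec v\).

Apply Ramsey's theorem once for each \((i,j)\). If \(N\) is large, we obtain a set of \(2r+1\) elements within which, for each \((i,j)\), each voter orders all \((i,j)\)-pairs in the same direction. Rename these elements \(0,1,\dots,2r\), preserving their order.

Put \(b=\{0,2,\dots,2r\}\) and \(a_i=b\setminus\{2i\}\) for \(0\le i\le r\). Since \(r+1>2^m\), there are \(i<j\) such that each voter puts \(a_i\) and \(a_j\) on the same side of \(b\). Define
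\[
a=\bigl(b\setminus\{2i,2i+2,\dots,2j\}\bigr)\cup\{2i+1,2i+3,\dots,2j-1\}.
\]
Both \((a_j,a)\) and \((a,a_i)\) are \((i,j)\)-pairs. So every voter ranks \(a\) between \(a_j\) and \(a_i\), and hence on the same side of \(b\) as they are. Since \(a_i\to b\), the majority also gives \(a\to b\). But \(a\not\subset b\), a contradiction. This proves Theorem 3.1. \(\blacksquare\)

**Corollary 3.2.** *For every odd \(m\ge5\), some tournament with \(\alpha^*>(m+1)/(2m)\) is not \(m\)-inducible.*

*Proof.* We have \((m+1)/(2m)\le3/5<128/209\). \(\blacksquare\)

With the three-voter counterexamples of Chindelevitch and Harutyunyan (2026a), this shows that A(\(m\)) is false for every odd \(m\ge3\). Ramsey's theorem makes our examples enormous. The next section reduces their order to \(\exp(m^{O(1)})\), at a small cost in predictability.

## 4. Predictability 0.602 can require polylogarithmically many voters

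In this section we replace sets by short linear summaries of them. This shrinks the graph enough for Lemma 2.2 to apply.

**Theorem 4.1.** *There is a constant \(c>0\) such that \(M_{0.602}(n)\ge(\log n)^c\) for all sufficiently large \(n\).*

We use the optimal analysis of the low-degree test.

**Theorem (Haramaty, Shpilka and Sudan 2013).** *For every prime \(p\) there is \(c_p>0\) with the following property. Let \(k=\lceil(d+1)/(p-1)\rceil\le D\). Suppose that \(w:\mathbb F_p^D\to\mathbb F_p\) has relative Hamming distance \(\delta\) from the polynomials of degree at most \(d\). Then its restriction to a uniformly random \(k\)-dimensional affine subspace has degree greater than \(d\) with probability at least \(c_p\min\{1,p^k\delta\}\).*

### 4.1 The graph

Fix \(p=1009\) and \(L=\lceil6/c_p\rceil\). Let \(t\) be a large constant, chosen in Section 4.2, and put \(\mu=p^{-t}\). We may assume that \(L\mu<1\) and \(4\mu<1\). Let \(D>t\).

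A *flat* is an affine subspace of \(\mathbb F_p^D\) of codimension \(t\). For a function \(w:\mathbb F_p^D\to\mathbb F_p\) and a flat \(V\), let \(w(V)=\sum_{z\in V}w(z)\). The *signature* of \(w\) is the vector of all these sums. Signatures form a vector space over \(\mathbb F_p\). The signature determines the *total* \(\sum_zw(z)\), because parallel flats partition the space.

Let \(A\) be the set of signatures of total \(0\), and \(B\) the set of signatures of total \(1\). Join \(a\in A\) to \(b\in B\) when \(b-a\) is the signature of the indicator \(e_z\) of a single point \(z\). Call this graph \(G_D\).

The indicator of a flat is a polynomial of degree at most \((p-1)t\). So the space of signatures has dimension at most \((D+1)^{(p-1)t}\). Consequently \(G_D\) has at most \(2^{D^C}\) vertices, for an integer \(C\) independent of \(D\).

Write \(\nu(w)=\Pr[w(V)\ne0]\), where \(V\) is a uniformly random flat. A given point lies in \(V\) with probability \(\mu\), and two given points both lie in \(V\) with probability at most \(\mu^2\). Thus, if \(w\) has support of size \(\ell\), each point of the support is the only one in \(V\) with probability at least \(\mu(1-\ell\mu)\). In particular,
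\[
\ell\mu(1-\ell\mu)\le\nu(w)\le\ell\mu. \tag{1}
\]

By (1), a nonzero function supported on at most four points has nonzero signature. It follows that \(G_D\) is \(p^D\)-regular. It also follows that \(G_D\) has no 4-cycle. Such a cycle would give \(e_z-e_{z'}=e_y-e_{y'}\) as functions, with \(z\ne z'\) and \(z\ne y\), which is impossible for odd \(p\).

Finally, apply the quoted theorem with \(k=D-t\) and \(d=(p-1)k-1\). A function on a flat has degree at most \(d\) exactly when its sum is zero, since the only reduced monomial with nonzero sum is the one of degree \((p-1)k\). So the test rejects with probability \(\nu(w)\), and polynomials of degree at most \(d\) have zero signature. Hence, if \(w\) has the smallest support among the functions with its signature, and that support has size \(\ell\), then
\[
\nu(w)\ge c_p\min\{1,\ell\mu\}. \tag{2}
\]

### 4.2 The random order

Choose independent uniform flats \(V_1,V_2,\dots\) and independent uniform shifts \(\xi_1,\xi_2,\dots\in\mathbb F_p\). The \(i\)-th *digit* of a vertex \(x\) is \(x(V_i)+\xi_i\), read as an integer in \(\{0,\dots,p-1\}\). Its *key* consists of its first \(J=\lfloor\mu^{-1}\ln(3/2)\rfloor\) digits.

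Order the keys uniformly at random. Order vertices with the same key lexicographically by their remaining digits. Almost surely this defines a linear order.

Let \(u\ne v\), and let \(w\) have signature \(v-u\). Read \(w(V)\) as an integer in \(\{0,\dots,p-1\}\), and put
\[
\kappa(w)=\mathbb E[w(V)\mid w(V)\ne0].
\]
The keys of \(u\) and \(v\) agree with probability \((1-\nu(w))^J\). In that case consider the first index \(i\) at which their digits differ. Conditional on the flats, the \(i\)-th digit of \(u\) is uniform, and that of \(v\) is obtained by adding \(w(V_i)\) modulo \(p\). So \(u\prec v\) with conditional probability \(1-w(V_i)/p\). Therefore
\[
\Pr[u\prec v]=\frac12+(1-\nu(w))^J\Bigl(\frac12-\frac{\kappa(w)}p\Bigr). \tag{3}
\]
Below, \(o(1)\) denotes a quantity that tends to zero as \(t\to\infty\), uniformly in \(D\) and in the pair of vertices.

For an edge, \(\nu=\mu\) and \(\kappa=1\). Then (3) equals \(\frac56-\frac2{3p}+o(1)\).

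For an ordinary pair, choose \(w\) with smallest support, of size \(\ell\). Its total is \(0\) or \(1\), and it is neither zero nor the indicator of a point. Hence \(\ell\ge2\). There are two cases.

- **\(\ell>L\).** By (2), \(\nu(w)\ge6\mu\). So (3) is at most \(\frac12+\frac12(2/3)^6+o(1)\).
- **\(2\le\ell\le L\).** Read the nonzero values of \(w\) as positive integers. Their sum is at least \(2\) and is congruent to \(0\) or \(1\) modulo \(p\), so it is at least \(p\). Counting only flats that meet the support in one point gives \(\mathbb E[w(V)]\ge p\mu(1-L\mu)\). With (1), this yields \(\kappa(w)/p\ge(1-L\mu)/\ell\) and \(\nu(w)\ge\ell\mu(1-L\mu)\). So (3) is at most
\[
\frac12+\Bigl(\frac23\Bigr)^{\ell}\Bigl(\frac12-\frac1\ell\Bigr)+o(1).
\]

The term \((2/3)^\ell(1/2-1/\ell)\) equals \(0\), \(4/81\), \(4/81\) and \(16/405\) for \(\ell=2,3,4,5\). For \(\ell\ge6\) it is at most \(\frac12(2/3)^6<4/81\). In both cases, then, (3) is at most \(89/162+o(1)\).

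Lemma 2.1 now gives
\[
\alpha^*(T(G_D))\ge\frac{\frac56-\frac2{3027}}{\frac56-\frac2{3027}+\frac{89}{162}}-o(1).
\]
The fraction exceeds \(0.6024\). We fix \(t\) large enough that \(\alpha^*(T(G_D))\ge0.602\) for every \(D>t\).

### 4.3 Conclusion of the proof

If \(T(G_D)\) is \(m\)-inducible, Lemma 2.2 gives
\[
p^D\le2\binom{D^C+m}{m}\le2(D^C+1)^m.
\]
Hence \(m=\Omega(D/\log D)\). Given \(n\), take \(D=\lfloor(\log_2n)^{1/C}\rfloor\) and apply (P2). This proves Theorem 4.1 for any \(c<1/C\). \(\blacksquare\)

To match the sampling bound, the degree of the graph must be a fixed power of its order. The next section achieves this at a lower predictability.

## 5. Sampling voters is optimal

In this section we adapt the point–line incidence graphs of Goh and Hatami (2026) to function fields.

**Theorem 5.1.** *If \(1/2<\alpha\le100/199\), then for every \(n\ge2\),*
\[
\frac{\log_2n}{800}\le M_\alpha(n)\le\frac{\ln n}{(\alpha-1/2)^2}+2.
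\]

We use the following curves with many rational points.

**Theorem (Garcia and Stichtenoth 1996).** *For every prime power \(q\) and every \(i\ge1\), there is a function field with constant field \(\mathbb F_{q^2}\), genus less than \(q^i\), and at least \((q-1)q^i\) rational places.*

We also need standard facts about a rational place \(Q\) of a function field of genus \(g\) (Stichtenoth 2009). For \(s\ge0\), let \(\mathcal L(s)\) be the space of functions with a pole of order at most \(s\) at \(Q\) and no other pole. Then
\[
s+1-g\le\dim\mathcal L(s)\le s+1.
\]
A nonzero element of \(\mathcal L(s)\) has at most \(s\) zeros, and \(\mathcal L(s)\mathcal L(s)\subseteq\mathcal L(2s)\).

*Proof of Theorem 5.1.* The upper bound is (P3). For the lower bound, take \(q=7\) and \(k=7^i\). Choose a rational place \(Q\) and a set \(\mathcal P\) of \(6k-1\) other rational places. Put \(s=(3k-1)/2\).

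**The graph.** Let \(A\) and \(B\) be disjoint copies of \(\mathcal L(s)\times\mathcal L(2s)\). Join the *point* \((x,y)\in A\) to the *line* \((u,v)\in B\) when \(y=ux+v\). Over a field, two distinct points lie on at most one common line, so this graph \(G\) has no 4-cycle. It is regular, of degree
\[
|\mathcal L(s)|\ge49^{s+1-k}\ge7^k.
\]
Its number of vertices is at most \(2\cdot49^{3s+2}\le49^{5k}\le2^{29k}\).

**The random order.** Choose \(P\in\mathcal P\) and \(\xi\in\mathbb F_{49}\) uniformly and independently. Give the line \((u,v)\) the key \(u(P)\xi+v(P)\). Give the point \((x,y)\) the key \(y(P)\) if \(x(P)=\xi\), and a special key \(*\) otherwise. Order the keys uniformly at random. Within each key, put the points before the lines and order each of the two groups uniformly at random.

Two vertices on the same side appear in either order with probability \(1/2\). A point precedes a line with probability \((1+\rho)/2\), where \(\rho\) is the probability that their keys agree. The keys agree exactly when \(x(P)=\xi\) and \((y-ux-v)(P)=0\).

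For an edge, \(\rho=1/49\). For a non-edge, \(y-ux-v\) is a nonzero element of \(\mathcal L(2s)\). It vanishes at no more than \(3k-1\) of the \(6k-1\) places in \(\mathcal P\), so \(\rho<1/98\). Lemma 2.1, with \(\theta=100/196\) and \(\eta=99/196\), gives \(\alpha^*(T(G))\ge100/199\).

**The number of voters.** Suppose that \(T(G)\) is \(m\)-inducible with \(m\le k/4\). The function \(m\mapsto(e(29k+m)/m)^m\) is increasing, so Lemma 2.2 gives
\[
7^k\le2\binom{29k+m}{m}\le2(117e)^{k/4}<2\cdot4.3^k.
\]
This is false for \(k\ge7\). Hence \(\mathrm{McG}(T(G))>k/4\).

If \(n\ge49^{35}\), take the largest \(k=7^i\) with \(49^{5k}\le n\). Then \(\log_2n<35k\log_249<200k\), and (P2) gives the lower bound. For smaller \(n\) the lower bound is less than \(1\) and holds trivially. \(\blacksquare\)

**Remark 5.2 (other voting rules).** The lower-bound arguments of Sections 3 to 5 use only the fact that the list of votes on a pair \((a,b)\) determines its arc. They therefore also apply to weighted majority with arbitrary weights. In particular, they bound from below the number of *distinct* rankings in any inducing profile, whatever its size.

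So far we have asked how many voters a tournament needs. We now fix the number of voters and ask how large their margins must be.

## 6. The margin hierarchy is strict

In this section we construct tournaments that force every profile of \(m\) voters to reproduce a prescribed pattern of agreement.

**Theorem 6.1.** *Let \(m\) and \(s\) be odd, with \(3\le s\le m\). Some tournament in \(\mathcal I_{m,s}\) has an arc of margin at least \(s\) in every inducing profile of \(m\) voters. Hence*
\[
\mathcal I_{m,1}\subsetneq\mathcal I_{m,3}\subsetneq\dots\subsetneq\mathcal I_{m,m}.
\]

Call an order on a grid \(S_1\times\dots\times S_d\) of integers *lexicographic* if it compares points coordinate by coordinate, for some ordering of the coordinates and some choice of direction in each. Its *lead* is its first coordinate together with the direction of that coordinate.

**Theorem (Fishburn and Graham 1993).** *For all \(d\) and \(k\) there is \(N\) such that every linear order on \([N]^d\) is lexicographic on some subgrid \(S_1\times\dots\times S_d\) with all \(|S_i|=k\).*

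A lexicographic order stays lexicographic on subgrids. By repeated application, if \(N\) is large enough, any \(m\) orders on \([N]^d\) are simultaneously lexicographic on a subgrid of side \(m+1\).

### 6.1 The profile

Put \(r=(m-s)/2\) and \(d=r+s\), and let \(X=[N]^d\) for such an \(N\). The voters are named \((i,+)\) for \(i\le d\) and \((i,-)\) for \(i\le r\), so there are \(m\) of them. On \(X\), voter \((i,+)\) uses a lexicographic order whose lead is coordinate \(i\), increasing. Voter \((i,-)\) uses exactly the reverse of that order.

For each voter \(v=(i,\pm)\) and each \(c\in[N-1]\), add a vertex \(y_{v,c}\), called a *probe* with *home* \(v\). Voter \(v\) places it between the layers \(x_i=c\) and \(x_i=c+1\).

To place the probes in the other orders, divide the voters arbitrarily into \((m-1)/2\) couples and one single voter.

- The single voter ranks all probes whose home is another voter before \(X\).
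- In a couple, each member ranks the probes whose home is its partner immediately after \(X\).
- Probes whose home lies outside a couple are placed at the very beginning by one member of the couple, and at the very end, in reverse order, by the other.

Let \(T\) be the induced tournament. A couple's two votes cancel on every pair that contains a probe whose home is outside that couple. We check the margins on each type of pair.

- **Two points of \(X\).** Voters \((i,+)\) and \((i,-)\) cancel for \(i\le r\), so the margin is at most \(s\).
- **Two probes.** At most one couple fails to cancel, so the margin is at most \(3\le s\).
- **A point and a probe.** All couples not containing the probe's home cancel. If the home lies in a couple, its partner cancels the single voter. In either case the home voter decides the pair, with margin \(1\).

Thus \(T\in\mathcal I_{m,s}\).

### 6.2 Every profile has a large margin

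Take any profile of \(m\) voters inducing \(T\). Pass to a subgrid \(S_1\times\dots\times S_d\) of side \(m+1\) on which all its voters are lexicographic. We claim that each of the \(m\) names \(v=(i,\pm)\) from Section 6.1 is the lead of one of these voters.

Fix \(v\), choose \(c<c'\) in \(S_i\), and let \(y=y_{v,c}\). A voter whose lead coordinate is \(j\ne i\) ranks each layer \(x_j=z\) of the subgrid consecutively. Hence at most one such layer has points on both sides of \(y\) in that voter's order. Since \(|S_j|>m\), for each \(j\ne i\) we can choose \(z_j\in S_j\) whose layer is split by \(y\) for no voter with lead coordinate \(j\).

Consider the two points whose \(j\)-th coordinate is \(z_j\) for all \(j\ne i\), and whose \(i\)-th coordinates are \(c\) and \(c'\). Call them \(x\) and \(x'\), with \(x\) first in the direction of \(v\). By Section 6.1, the tournament contains \(x\to y\to x'\). Two majorities intersect, so some voter has \(x\prec y\prec x'\). By the choice of the \(z_j\), this voter's lead coordinate is \(i\). Since it ranks \(x\) before \(x'\), its lead is \(v\). This proves the claim.

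There are only \(m\) voters, so each name is the lead of exactly one. Finally, take two points of the subgrid such that the first is strictly smaller in every coordinate. Exactly \(d\) voters rank the first before the second, and exactly \(r\) do the opposite. The margin is \(d-r=s\), which proves Theorem 6.1. \(\blacksquare\)

## 7. Discussion and open problems

**What is settled.** A tournament can have every arc backed by more than 61 per cent of an electorate and still be beyond any committee of prescribed size. The threshold conjecture fails for every odd \(m\ge3\), the case \(m=3\) being due to Chindelevitch and Harutyunyan (2026a). For small fixed supermajorities, the worst-case number of voters has order \(\log n\). For each odd committee size, every increase in the permitted margin produces new tournaments.

### 7.1 Open problems

1. **The critical predictability.** Let \(\alpha_c\) be the supremum of the values \(\alpha\) for which \(M_\alpha(n)\) is unbounded. Theorem 3.1 and (P1) give \(128/209\le\alpha_c\le2/3\). Is \(\alpha_c<2/3\)? Our constructions do not reach the endpoint, so the question of Chindelevitch and Harutyunyan (2026a) whether five voters suffice when \(\alpha^*=2/3\) remains open.

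2. **The growth rate above \(3/5\).** For \(100/199<\alpha\le0.602\), we have shown only that \(M_\alpha(n)\) lies between \((\log n)^c\) and \(O(\log n)\). Is it \(\Theta(\log n)\) throughout this range?

3. **Dependence on the advantage.** For small \(\varepsilon\) and large \(n\), how close is \(M_{1/2+\varepsilon}(n)\) to the sampling bound \(\varepsilon^{-2}\ln n\)? Lemma 2.2 cannot give more than \(O(\log n)\). A lower bound containing both factors would have to use a property of majority rule that the general rules of Remark 5.2 lack.

## References

Alon N (2002) Voting paradoxes and digraphs realizations. *Advances in Applied Mathematics* 29(1):126–135

Bachmeier G, Brandt F, Geist C, Harrenstein P, Kardel K, Peters D, Seedig HG (2019) \(k\)-Majority digraphs and the hardness of voting with a constant number of voters. *Journal of Computer and System Sciences* 105:130–157

Barak B, Gopalan P, Håstad J, Meka R, Raghavendra P, Steurer D (2015) Making the long code shorter. *SIAM Journal on Computing* 44(5):1287–1324

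Basit A, Chernikov A, Starchenko S, Tao T, Tran C-M (2021) Zarankiewicz's problem for semilinear hypergraphs. *Forum of Mathematics, Sigma* 9:e59

Bentley JL (1980) Multidimensional divide-and-conquer. *Communications of the ACM* 23(4):214–229

Brandt F, Frank F (2026) Recognizing \(k\)-inducible digraphs is NP-complete. arXiv:2611.27965

Brightwell GR, Scheinerman ER (1992) Fractional dimension of partial orders. *Order* 9:139–158

Chindelevitch L, Harutyunyan A (2026a) Tournaments determined by three and five voters. arXiv:2607.26690

Chindelevitch L, Harutyunyan A (2026b) Tournaments not inducible by five voters. arXiv:2609.13924

Eggermont C, Hurkens C, Woeginger GJ (2013) Realizing small tournaments through few permutations. *Acta Cybernetica* 21(2):267–271

Erdős P, Moser L (1964) On the representation of directed graphs as unions of orderings. *Publications of the Mathematical Institute of the Hungarian Academy of Sciences* 9:125–132

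Fishburn PC, Graham RL (1993) Lexicographic Ramsey numbers. *Journal of Combinatorial Theory, Series A* 62(2):280–298

Garcia A, Stichtenoth H (1996) On the asymptotic behaviour of some towers of function fields over finite fields. *Journal of Number Theory* 61(2):248–273

Goh MK, Hatami H (2026) Communication complexity of point-line incidences over the reals. arXiv:2606.25192

Gopalan P, Vadhan S, Zhou Y (2014) Locally testable codes and Cayley graphs. In: *Proceedings of ITCS 2014*, ACM

Hambardzumyan L, Hatami H, Hatami P (2023) Dimension-free bounds and structural results in communication complexity. *Israel Journal of Mathematics* 253:555–616

Haramaty E, Shpilka A, Sudan M (2013) Optimal testing of multivariate polynomials over small prime fields. *SIAM Journal on Computing* 42(2):536–562

Harms N, Wild S, Zamaraev V (2022) Randomized communication and implicit graph representations. In: *Proceedings of STOC 2022*, ACM

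McGarvey DC (1953) A theorem on the construction of voting paradoxes. *Econometrica* 21(4):608–610

Shepardson D, Tovey CA (2009) Smallest tournaments not realizable by \(2/3\)-majority voting. *Social Choice and Welfare* 33(3):495–503

Stearns R (1959) The voting problem. *American Mathematical Monthly* 66(9):761–763

Stichtenoth H (2009) *Algebraic Function Fields and Codes*, 2nd edn. Springer
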